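\documentclass{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\pos}[1]{[#1]_{+}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}
\title{Exchange matrices of T-data by telescoping}
\author{Claude}
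\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mizuno's theorem that the T-system of a T-datum
consists of exchange relations in a cluster algebra. We allow arbitrary
symmetrizers and coefficients. A mutation subtracts one wedge product from
the exchange matrix, and the symplectic relation says that these wedge
products add up to zero. The exchange matrices are the tails of this sum.
We also determine all initial seeds that realize the T-system, using only
the Laurent phenomenon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A cluster algebra, in the sense of Fomin and Zelevinsky~\cite{FZ1}, comes
with a supply of binomial exchange relations. A sequence of mutations that
brings the exchange matrix back to itself organizes some of them into a
system of difference equations. Nakanishi~\cite{Nak} described these
\emph{T-systems} in general, along with the \emph{Y-systems} satisfied by
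their coefficients. Basic examples are the bipartite belts of~\cite{FZ4}
and the recurrences attached to period $1$ quivers by Fordy and
Marsh~\cite{FM}. Mizuno~\cite{Miz} solved the inverse problem: a symplectic
relation among the exponents decides whether a given system arises in this
way. The purpose of this paper is to give a short proof of his theorem.

\medskip
\paragraph{\textbf{Main result}}
Put $[1,r]=\{1,\dots,r\}$. Let
$N_\varepsilon=(\sum_{p\ge0}n^\varepsilon_{ab;p}z^p)_{a,b\in[1,r]}$,
for $\varepsilon\in\{0,+,-\}$, be matrices over $\ZZ[z]$ such that
\begin{enumerate}[label=(N\arabic*),leftmargin=2cm]
\item $n^0_{ab;p}=\delta_{ab}\delta_{p0}+\delta_{a\sigma(b)}\delta_{pp_a}$,
where $\sigma$ is a permutation and the $p_a$ are positive integers,
\item $n^\pm_{ab;p}\ge0$,
\item $n^\pm_{ab;p}\ne0$ only if $0<p<p_a$,
\item $n^+_{ab;p}n^-_{ab;p}=0$.
\end{enumerate}

\begin{definition}[\cite{Miz}]\label{def:T-datum}
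Let $A_\pm=N_0-N_\pm$. Let $D=\operatorname{diag}(d_1,\dots,d_r)$ be a
matrix with positive integers $d_a$ such that $N_0D=DN_0$ and
$D^{-1}N_\pm D$ has entries in $\ZZ[z]$. The triple $\alpha=(A_+,A_-,D)$
is a \emph{T-datum} if it satisfies the \emph{symplectic relation}
\begin{equation}\label{eq:symplectic}
A_+(z)DA_-(z^{-1})^\tp-A_-(z)DA_+(z^{-1})^\tp=0.
\end{equation}
\end{definition}

The T-system of $\alpha$ is the family of relations
\begin{equation}\label{eq:T-intro}
T_a(u)\,T_{\sigma(a)}(u+p_{\sigma(a)})
=\prod_{b,p}T_b(u+p)^{n^-_{ba;p}}+\prod_{b,p}T_b(u+p)^{n^+_{ba;p}}
\qquad(a\in[1,r],\ u\in\ZZ).
\end{equation}
Take the quotient of the ring of Laurent polynomials in all the $T_a(u)$ by
these relations, and let $\sT^\circ(\alpha)$ be its subring generated by
the $T_a(u)$. Put $\Rin=\{(a,p)\mid a\in[1,r],\ 0\le p<p_a\}$.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{Miz}}]\label{thm:intro}
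Let $\alpha$ be a T-datum, and let $x=(x_{a,p})_{(a,p)\in\Rin}$ be
algebraically independent. The identity
\begin{equation}\label{eq:bezout}
\frac{A_+(z)DA_-(w)^\tp-A_-(z)DA_+(w)^\tp}{1-zw}
=\biggl(\,\sum_{p=0}^{p_a-1}\sum_{q=0}^{p_b-1}
B_{(a,p)(b,q)}\,d_b\,z^pw^q\biggr)_{a,b\in[1,r]}
\end{equation}
defines a skew-symmetrizable integer matrix $B$, whose cluster algebra
$\cA(B,x)$ has the following properties.
\begin{enumerate}
\item The assignment $T_a(p)\mapsto x_{a,p}$, $(a,p)\in\Rin$, extends
uniquely to a ring homomorphism $\iota\colon\sT^\circ(\alpha)\to\cA(B,x)$,
and $\iota$ is injective.
\item Every $\iota(T_a(u))$ is a cluster variable.
\item $\iota$ takes every relation \eqref{eq:T-intro} to an exchange relation.
\end{enumerate}
A skew-symmetrizable integer matrix has these properties if and only if it
is obtained from $B$ by changing the signs of some connected components.
\end{theorem}

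In~\cite{Miz} the matrix $B$ is simply said to be unique. This must be read
up to the signs above, since $B$ and $-B$ have the same cluster variables
and the same exchange relations. Prescribing the order of the two terms in
each relation removes the ambiguity (Remark~\ref{rem:order}). We prove the
theorem in its general form, with coefficients in any semifield
(Theorem~\ref{thm:main}, which is \cite[Theorem 3.19]{Miz}).

\medskip
\paragraph{\textbf{Mutations as subtractions}}
Suppose for simplicity that $D$ is the identity matrix. Divide the
left-hand side of the $k$-th relation by either monomial on the right, and
call the two exponent vectors $\xi_k^+$ and $\xi_k^-$. The symplectic
relation says that $\sum_k\xi^+_k\wedge\xi^-_k=0$. Cutting this sum at time
$m$ gives a skew-symmetric matrix
\[
B(m)=\sum_{k\ge m}\xi^+_k\wedge\xi^-_k=-\sum_{k<m}\xi^+_k\wedge\xi^-_k .
\]
The first expression involves no variable that has already been removed,
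and the second involves no variable that has yet to be created. So $B(m)$
is indexed by the current cluster. The step from $B(m)$ to $B(m+1)$
subtracts $\xi^+_m\wedge\xi^-_m$, and this is exactly the mutation rule.
The coefficients are found by cutting the Y-system in the same way.

\medskip
\paragraph{\textbf{Relation to earlier work}}
Mizuno starts from a closed formula for $B$ and checks in four cases that
it is reproduced by mutation \cite[Lemma 3.14]{Miz}. He then assembles a
mutation loop, identifies its T-datum, and applies Nakanishi's description
of its T- and Y-systems. He obtains injectivity from the Laurent phenomenon,
and uniqueness from theorems of Cao and Li~\cite{CL} and of Gekhtman,
Shapiro and Vainshtein~\cite{GSV}. The necessity of \eqref{eq:symplectic}
is a second computation by cases \cite[Theorem 2.15]{Miz}. The later
accounts known to us, \cite[Section 2.2]{Miz25} and
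\cite[Section 2.4]{IT}, quote the construction or the symplectic relation
without reproving it.

Here both computations are replaced by one telescoping sum, and no mutation
loop is needed. Existence and injectivity use only the definition of
mutation. Uniqueness uses only the Laurent phenomenon.

Several ingredients have precedents. The matrix part of
Lemma~\ref{lem:step} is a version, for exponent vectors, of the formula of
Fock and Goncharov for the change of their element
$\sum B_{ij}\,x_i\wedge x_j$ under a mutation \cite[Section 6]{FG}.
Nakanishi sums an identity of this type along a period to prove dilogarithm
identities \cite[Section 6]{Nak}. We use the idea in the opposite
direction, to construct the seeds. The multiplicative form of the Y-system
is taken from~\cite{Miz}. Lemma~\ref{lem:neighbor} combines a divisibility
argument found in \cite[Lemma 3.4]{CLLP} with the proof by Gei\ss, Leclerc
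and Schr\"oer that cluster variables are irreducible
\cite[Theorem 1.3]{GLS}. The left-hand side of \eqref{eq:bezout} is a
Toeplitz form of the classical matrix Bezoutian (cf.~\cite{AJ}).

\section{Sequences of seeds}
\subsection{Preliminaries on cluster algebras}
Our conventions are those of~\cite{FZ4,Miz}. Write $\pos{c}=\max(c,0)$. Let
$(\PP,\oplus,\cdot)$ be a semifield. Its multiplicative group is
torsion-free, so the group ring $\ZZ\PP$ has a field of fractions $\QQ\PP$.

A \emph{Y-seed} labeled by a finite set $I$ is a pair $(B,y)$, where
$y\in\PP^I$ and $B$ is an $I\times I$ integer matrix with
$B_{ij}d_j=-B_{ji}d_i$ for some positive integers $d_i$. We call $d$ a
\emph{symmetrizer}. A \emph{seed} $\Sigma=(B,y,x)$ has in addition a
\emph{cluster} $x=(x_i)_{i\in I}$, which freely generates a field $\cF$
over $\QQ\PP$.

Let $k\in I$, and put $P^+=y_k/(1\oplus y_k)$ and $P^-=1/(1\oplus y_k)$.
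The \emph{mutation} $\mu_k$ negates row $k$ and column $k$ of $B$ and
inverts $y_k$. For $i,j\ne k$ it acts by
\begin{equation}\label{eq:mutation}
\begin{split}
B_{ij}&\mapsto B_{ij}+\pos{B_{ik}}\pos{B_{kj}}-\pos{-B_{ik}}\pos{-B_{kj}},\\
y_j&\mapsto y_j\,(P^+)^{\pos{B_{kj}}}(P^-)^{-\pos{-B_{kj}}}.
\end{split}
\end{equation}
It changes the cluster only at $k$, where the new variable $x_k'$ is given
by the \emph{exchange relation}
\begin{equation}\label{eq:exchange}
x_kx_k'=F_k:=P^+\prod_ix_i^{\pos{B_{ik}}}+P^-\prod_ix_i^{\pos{-B_{ik}}}.
\end{equation}
Mutation is an involution and preserves symmetrizers. The \emph{cluster
algebra} $\cA(\Sigma)\subset\cF$ is generated over $\ZZ\PP$ by the
\emph{cluster variables}, which are the members of all clusters reached
from $\Sigma$ by mutations. The \emph{Laurent phenomenon}
\cite[Theorem 3.1]{FZ1} states that
$\cA(\Sigma)\subset\ZZ\PP[\tilde x_i^{\pm1}\mid i\in I]$ for each such
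cluster $\tilde x$.

The \emph{connected components} of $B$ are those of the graph on $I$ in
which $i$ and $j$ are joined when $B_{ij}\neq0$. A \emph{reversal} of
$(B,y)$ is a Y-seed obtained by replacing $(B,y)$ with $(-B,y^{-1})$ on a
union of connected components, possibly empty.

\subsection{Seeds from exchange relations}
We number the steps of a mutation sequence by $\ZZ$, and name each variable
after the step that removes it. Step $k$ replaces the variable $k$ by a
variable called $s(k)$.

\begin{definition}
An \emph{exchange system} consists of a bijection $s\colon\ZZ\to\ZZ$,
integers $\beta_{ik}$, positive integers $d_k$, and elements $Y_k\in\PP$,
for $i,k\in\ZZ$, such that
\begin{enumerate}[label=(E\arabic*),leftmargin=2cm]
\item $s(k)>k$, and the sets $I_m=\{i\mid s^{-1}(i)<m\le i\}$ are finite,
\item $\beta_{ik}=0$ unless $s^{-1}(i)<k<i$,
\item $d_{s(k)}=d_k$, and $\check\beta_{ik}:=d_i^{-1}\beta_{ik}d_k$ is an integer.
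\end{enumerate}
\end{definition}

The set $I_{k+1}$ is obtained from $I_k$ by replacing $k$ with $s(k)$. For
a seed or Y-seed labeled by $I_k$, let $\hat\mu_k$ denote $\mu_k$ followed
by this change of label. We extend Y-seeds to all labels in $\ZZ$, filling
$B$ with zeros and $y$ with ones.

A \emph{realization} of the exchange system is a sequence of Y-seeds
$(B(m),y(m))_{m\in\ZZ}$, labeled by $I_m$ and with symmetrizer $d$, such
that for all $i$ and $k$
\[
B(k)_{ik}=\beta_{ik},\qquad y_k(k)=Y_k,\qquad
(B(k+1),y(k+1))=\hat\mu_k(B(k),y(k)).
\]

Put $P_k^+=Y_k/(1\oplus Y_k)$ and $P_k^-=1/(1\oplus Y_k)$, and define integers
\[
\xi^\pm_{ik}=\delta_{ik}+\delta_{i,s(k)}-\pos{\mp\beta_{ik}},\qquad
\check\xi^\pm_{ik}=d_i^{-1}\xi^\pm_{ik}d_k
=\delta_{ik}+\delta_{i,s(k)}-\pos{\mp\check\beta_{ik}}.
\]
To step $k$ we attach a matrix $W(k)$ and a tuple $\eta(k)$:
\begin{equation}\label{eq:W}
W(k)_{ij}=\xi^+_{ik}\check\xi^-_{jk}-\xi^-_{ik}\check\xi^+_{jk},\qquad
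\eta_j(k)=(P_k^+)^{\check\xi^+_{jk}}(P_k^-)^{-\check\xi^-_{jk}}.
\end{equation}
The matrix $W(k)$ has symmetrizer $d$, because
$W(k)_{ij}d_j=d_k(\xi^+_{ik}\xi^-_{jk}-\xi^-_{ik}\xi^+_{jk})$. By (E2),
\begin{alignat}{3}
W(k)_{ij}&=0,\quad&\eta_j(k)&=1\qquad&&\text{unless }s^{-1}(j)\le k\le j,
\label{eq:support}\\
W(k)_{ij}&=\beta_{ik},\quad&\eta_j(k)&=Y_k\qquad&&\text{if }j\in\{k,s(k)\},
\label{eq:ends}
\end{alignat}
since $\check\xi^\pm_{jk}=0$ in the first case and $\check\xi^\pm_{jk}=1$
in the second. In particular, sums of the $W(k)$ and products of the
$\eta(k)$ are finite in each entry.

\begin{lemma}\label{lem:step}
Let $(B,y)$ be a Y-seed labeled by $I_k$, with symmetrizer $d$. If
$y_k=Y_k$ and $B_{ik}=\beta_{ik}$ for all $i$, then
\[
\hat\mu_k(B,y)=\bigl(B-W(k),\;y/\eta(k)\bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ends}, subtracting $W(k)$ erases column $k$ and writes its
negative into the empty column $s(k)$. The same holds for rows, by
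skew-symmetrizability. Dividing by $\eta(k)$ turns $y_k$ into $1$ and
$y_{s(k)}=1$ into $y_k^{-1}$. For $i,j\notin\{k,s(k)\}$ we have
$\check\beta_{jk}=-B_{kj}$, so
\[
\xi^\pm_{ik}=-\pos{\mp B_{ik}},\qquad\check\xi^\pm_{jk}=-\pos{\pm B_{kj}}.
\]
Substituting these into $B_{ij}-W(k)_{ij}$ and $y_j/\eta_j(k)$ gives
\eqref{eq:mutation}.
\end{proof}

\begin{theorem}\label{thm:telescope}
An exchange system has a realization if and only if
\begin{equation}\label{eq:closed}
\sum_{k\in\ZZ}W(k)=0\qquad\text{and}\qquad\prod_{k\in\ZZ}\eta(k)=1.
\end{equation}
The realization is then unique, and is given by
\begin{equation}\label{eq:tails}
B(m)=\sum_{k\ge m}W(k),\qquad y(m)=\prod_{k\ge m}\eta(k).
\end{equation}
\end{theorem}
\begin{proof}
Assume \eqref{eq:closed}, and define $B(m)$ and $y(m)$ by \eqref{eq:tails}.
By \eqref{eq:support}, only the steps $k$ with $s^{-1}(j)\le k\le j$
contribute to column $j$ and to the $j$-th coefficient. If $j\notin I_m$,
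then either none or all of these steps satisfy $k\ge m$. Either way, column
$j$ of $B(m)$ vanishes and $y_j(m)=1$. So $(B(m),y(m))$ is a Y-seed labeled
by $I_m$, with symmetrizer $d$. For $j=m$ only the step $k=m$ contributes,
and \eqref{eq:ends} gives $B(m)_{im}=\beta_{im}$ and $y_m(m)=Y_m$.
Lemma~\ref{lem:step} now shows that we have a realization.

Conversely, in any realization Lemma~\ref{lem:step} gives
$W(k)=B(k)-B(k+1)$ and $\eta(k)=y(k)/y(k+1)$. For fixed $j$ and large $|m|$
we have $j\notin I_m$, so $B(m)_{ij}=0$ and $y_j(m)=1$. Telescoping yields
\eqref{eq:closed} and \eqref{eq:tails}.
\end{proof}

\subsection{Seeds with a common cluster}
This subsection is needed only for uniqueness. Let $\Sigma=(B,y,x)$ and
$\Sigma'=(B',y',x)$ be seeds with the same cluster, and let $F_k$ and
$F_k'$ be their exchange polynomials. We say that they \emph{agree at $k$}
if there is a sign $\epsilon_k$ such that $y'_k=y_k^{\epsilon_k}$ and
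$B'_{ik}=\epsilon_kB_{ik}$ for all $i$.

\begin{lemma}\label{lem:agree}
\leavevmode
\begin{enumerate}
\item The seeds agree at every index if and only if $(B',y')$ is a reversal
of $(B,y)$.
\item If they agree at $k$, then $F_k=F_k'$, and the seeds $\mu_k\Sigma$
and $\mu_k\Sigma'$ agree at the same indices as $\Sigma$ and $\Sigma'$.
\end{enumerate}
In particular, a reversal changes neither the cluster variables nor the
exchange relations.
\end{lemma}
\begin{proof}
If the seeds agree at $j$ and $k$, and $B_{kj}\ne0$, then
$\epsilon_j=\epsilon_k$, because $B_{kj}B_{jk}$ and $B'_{kj}B'_{jk}$ are
both negative. This gives (1).

Replacing $(B,y)$ by $(-B,y^{-1})$ interchanges $P^+$ and $P^-$. Hence it
fixes $F_k$ and commutes with \eqref{eq:mutation}. Thus $F_k=F'_k$ in (2),
and agreement at $k$ clearly persists. Suppose that the seeds also agree at
$j\ne k$. If $B_{kj}=0$, then $\mu_k$ leaves their $j$-th columns and
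coefficients unchanged. Otherwise $\epsilon_j=\epsilon_k$, and the new
$j$-th column and coefficient depend only on the old ones at $j$ and $k$.
So agreement at $j$ persists in both cases. The converse holds because
$\mu_k$ is an involution.
\end{proof}

\begin{lemma}\label{lem:neighbor}
If $F_k/x_k$ is a cluster variable of $\cA(\Sigma')$, then $\Sigma$ and
$\Sigma'$ agree at $k$.
\end{lemma}
\begin{proof}
Put $X=F_k/x_k$, $X'=F'_k/x_k$ and $G=F_k/F'_k$, so that $X=GX'$. The
function $G$ depends only on $(x_i)_{i\ne k}$. The Laurent phenomenon for
$X$ in the cluster of $\mu_k\Sigma'$ shows that $G$ is a Laurent polynomial
in these variables. No $x_i$ divides $F'_k$, so $G$ is a polynomial, and
$G\in\cA(\Sigma')$.

Take a cluster $\tilde x$ of $\cA(\Sigma')$ that contains $X$. Then $G$ and
$X'$ are units of $\ZZ\PP[\tilde x^{\pm1}]$. This is the group ring of a
torsion-free abelian group, so each of them has the form
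$\pm c\prod_i\tilde x_i^{e_i}$ with $c\in\PP$. Moreover, all $e_i\ge0$.
Otherwise, the Laurent phenomenon in the cluster adjacent to $\tilde x$ in
direction $i$ would make the exchange polynomial of $\tilde x_i$ a unit in
a ring of the same kind, although it is a sum of two group elements.

Since $GX'$ is one of the $\tilde x_i$, one of $G$ and $X'$ lies in
$\pm\PP$. It is not the cluster variable $X'$, so $F_k=\pm cF'_k$ with
$c\in\PP$. The sign must be positive, and the two terms of $F_k$ are $c$
times the two terms of $F'_k$, in some order. Taking their ratio gives
$y_k\prod_ix_i^{B_{ik}}=(y'_k\prod_ix_i^{B'_{ik}})^{\pm1}$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Mutate $\Sigma$ along a sequence $k_1,\dots,k_\ell$. If all the resulting
variables are cluster variables of $\cA(\Sigma')$, then $\Sigma$ and
$\Sigma'$ agree at $k_1,\dots,k_\ell$.
\end{proposition}
\begin{proof}
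They agree at $k_1$ by Lemma~\ref{lem:neighbor}, so $\mu_{k_1}\Sigma$ and
$\mu_{k_1}\Sigma'$ have the same cluster. These two seeds agree at
$k_2,\dots,k_\ell$ by induction on $\ell$. By Lemma~\ref{lem:agree}(2), so
do $\Sigma$ and $\Sigma'$.
\end{proof}

\section{T-data and cluster algebras}
\subsection{T-systems with coefficients}
Fix a T-datum $\alpha$. We call $u$ the \emph{time} of
$(a,u)\in[1,r]\times\ZZ$. For $i=(a,u)$ and $k=(b,v)$, write
\[
d_i=d_a,\qquad n^\varepsilon_{ik}=n^\varepsilon_{ab;u-v},\qquad
\check n^\varepsilon_{ik}=d_i^{-1}n^\varepsilon_{ik}d_k,
\]
where $n^\varepsilon_{ab;p}=0$ for $p<0$. Call a nonempty subset
$R\subset[1,r]\times\ZZ$ \emph{closed} if it contains both or neither of
$i$ and $k$ whenever some $n^\varepsilon_{ik}\neq0$. The whole set is
closed. The \emph{consistent} subsets of \cite[Definition 3.3]{Miz} are the
closed subsets that satisfy an extra periodicity condition, which the
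theorem below does not need. From now on
$\Rin=\{(a,p)\in R\mid0\le p<p_a\}$.

A family $Y=(Y_k)_{k\in R}$ in $\PP$ solves the \emph{Y-system} of
$(\alpha,R)$ if
\begin{equation}\label{eq:Y}
\prod_kY_k^{\check n^0_{jk}}
=\prod_k\frac{(1\oplus Y_k)^{\check n^-_{jk}}}{(1\oplus Y_k^{-1})^{\check n^+_{jk}}}
\qquad(j\in R).
\end{equation}
Given a solution, define $P_k^\pm$ from $Y_k$ as before. Let $\sT$ be the
quotient of $\ZZ\PP[T_i^{\pm1}\mid i\in R]$ by the \emph{T-system}
\begin{equation}\label{eq:T}
\prod_iT_i^{n^0_{ik}}=P_k^+\prod_iT_i^{n^-_{ik}}+P_k^-\prod_iT_i^{n^+_{ik}}
\qquad(k\in R),
\end{equation}
and let $\sT^\circ=\sT^\circ(\alpha,R,Y)$ be its $\ZZ\PP$-subalgebra
generated by the $T_i$. For $\PP=\{1\}$ and $R=[1,r]\times\ZZ$ we recover
\eqref{eq:T-intro} and $\sT^\circ(\alpha)$.

\subsection{The embedding theorem}
\begin{theorem}\label{thm:main}
Let $\alpha$ be a T-datum, $R$ a closed subset, and $Y$ a solution of
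\eqref{eq:Y} in a semifield $\PP$. Let $x=(x_i)_{i\in\Rin}$ freely generate
a field $\cF$ over $\QQ\PP$. There is a Y-seed $(B,y)$, labeled by $\Rin$,
with the following properties.
\begin{enumerate}
\item The assignment $T_i\mapsto x_i$, $i\in\Rin$, extends uniquely to a
$\ZZ\PP$-algebra homomorphism $\iota\colon\sT^\circ\to\cA(B,y,x)$, and
$\iota$ is injective.
\item Every $\iota(T_i)$ is a cluster variable.
\item $\iota$ takes every relation \eqref{eq:T} to an exchange relation.
\end{enumerate}
Every reversal of $(B,y)$ has these properties. Conversely, if $(B',y')$ is
a Y-seed and some $\ZZ\PP$-algebra homomorphism
$\sT^\circ\to\cA(B',y',x)$ sends $T_i$ to $x_i$ for $i\in\Rin$ and every
$T_i$ to a cluster variable, then $(B',y')$ is a reversal of $(B,y)$.
\end{theorem}
\begin{proof}
\emph{The exchange system.}
Define a bijection $s$ by $s(b,v)=(\sigma(b),v+p_{\sigma(b)})$, so that
$s^{-1}(a,u)=(\sigma^{-1}(a),u-p_a)$. Condition (N1) says that
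$n^0_{ik}=\delta_{ik}+\delta_{i,s(k)}$. Hence $s$ permutes $R$, and the
times in $R$ are unbounded in both directions. Order $R$ by time, breaking
ties by the first coordinate. Identify $R$ with $\ZZ$ as an ordered set, so
that $0$ is the first element of nonnegative time. Then (E1) holds and
$I_0=\Rin$. Put $\beta_{ik}=n^-_{ik}-n^+_{ik}$. Condition (E2) follows from
(N3), and (E3) from the conditions on $D$ in Definition~\ref{def:T-datum}.

By (N2) and (N4) we have $\pos{\mp\beta_{ik}}=n^\pm_{ik}$, and so
$\xi^\pm_{ik}=n^0_{ik}-n^\pm_{ik}$. For $i=(a,u)$ and $j=(b,v)$ in $R$, it
follows that
\begin{equation}\label{eq:dictionary}
d_j\sum_{k\in R}W(k)_{ij}
=\sum_{k\in R}d_k(\xi^+_{ik}\xi^-_{jk}-\xi^-_{ik}\xi^+_{jk})
\end{equation}
is the coefficient of $z^{u-v}$ in the $(a,b)$ entry of the left-hand side
of \eqref{eq:symplectic}. No terms are lost by summing only over $R$,
because $R$ is closed. Thus $\sum_kW(k)=0$. Since $Y_k=P^+_k/P^-_k$,
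$1\oplus Y_k=1/P^-_k$ and $1\oplus Y_k^{-1}=1/P_k^+$, the equation
\eqref{eq:Y} reads $\prod_k\eta_j(k)=1$. Theorem~\ref{thm:telescope}
therefore gives a realization. Let $(B,y)=(B(0),y(0))$.

\emph{The homomorphism.}
Mutate the seed $(B,y,x)$ along the realization in both directions. The
label $i$ is present in the seeds with $s^{-1}(i)<m\le i$, and it carries
the same cluster variable $X_i$ in all of them. The exchange relation at
step $k$ is \eqref{eq:T} with $X$ in place of $T$. So $T_i\mapsto X_i$
defines a homomorphism $\phi\colon\sT\to\cF$, whose restriction $\iota$ to
$\sT^\circ$ satisfies (2) and (3).

The $k$-th relation expresses $T_kT_{s(k)}$ as a polynomial in the $T_i$
with $i\in I_k\cap I_{k+1}$. By induction from $I_0$ in both directions,
every $\ZZ\PP$-algebra homomorphism $\sT^\circ\to\cF$ with the prescribed
initial values sends $T_i$ to $X_i$. Hence $\iota$ is unique.

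For injectivity, consider the elements $fg^{-1}\in\sT$, where $f$ and $g$
are polynomials over $\ZZ\PP$ in $(T_i)_{i\in I_0}$ and $g$ is invertible
in $\sT$. They form a subalgebra, which contains the inverse of each of its
elements that is invertible in $\sT$. By the same induction it contains all
$T_i^{\pm1}$, so it equals $\sT$. If $\phi(fg^{-1})=0$, then $f(x)=0$, so
$f=0$ by algebraic independence. This proves (1).

\emph{The other Y-seeds.}
Reversals satisfy (1)--(3) by Lemma~\ref{lem:agree}. Let $(B',y')$ be as in
the last assertion. As we just saw, its homomorphism sends $T_i$ to $X_i$,
so every $X_i$ is a cluster variable of $\cA(B',y',x)$. The steps
$0,1,\dots,\max I_0$ mutate every index of the initial seed. By
Proposition~\ref{prop:rigid} and Lemma~\ref{lem:agree}(1), $(B',y')$ is a
reversal of $(B,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $\PP=\{1\}$ and $R=[1,r]\times\ZZ$. It remains to check
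\eqref{eq:bezout}. For each $v\ge0$, the steps $k$ of time $v$ contribute
$(zw)^v$ times the numerator in \eqref{eq:bezout} to the generating series
$(\sum_{p,q\ge0}B(0)_{(a,p)(b,q)}d_bz^pw^q)_{a,b}$ of \eqref{eq:tails}.
Sum over $v$, and recall that $B(0)$ is supported on $\Rin\times\Rin$.
\end{proof}

\begin{remark}\label{rem:order}
Suppose we also require that, at each step $k$, the first term of
\eqref{eq:exchange} be the first term on the right of \eqref{eq:T}. Then
$(B,y)$ is unique with no ambiguity. Indeed, a reversal has the same
symmetrizer $d$. If it meets this requirement, its mutations form a
realization, and Theorem~\ref{thm:telescope} says that there is only one.
\end{remark}

\subsection{Consequences}
The mutation loop and the necessity of the symplectic relation
(cf.\ \cite[Theorems 3.13 and 2.15]{Miz}) can be read off from the same sum.

\begin{corollary}
If $R$ is invariant under the shift $(a,u)\mapsto(a,u+t)$, where $t>0$,
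then the mutations of times $0,\dots,t-1$ carry $B$ to its relabeling by
this shift.
\end{corollary}
\begin{proof}
The shift preserves the order on $R$, as well as $s$, $\beta$ and $d$. So
it carries the tail \eqref{eq:tails} that starts at time $0$ to the tail
that starts at time $t$.
\end{proof}

\begin{corollary}
Let $(A_+,A_-,D)$ satisfy all the conditions of
Definition~\ref{def:T-datum} except possibly \eqref{eq:symplectic}. Let $R$
be a closed subset that meets each $\{a\}\times\ZZ$. Then the associated
exchange system, with $\PP=\{1\}$, has a realization if and only if
\eqref{eq:symplectic} holds.
\end{corollary}
\begin{proof}
Each coefficient on the left of \eqref{eq:symplectic} corresponds to a pair
$(i,j)$ with $i\in R$. It vanishes if $j\notin R$, because $R$ is closed,
and it equals \eqref{eq:dictionary} if $j\in R$. So \eqref{eq:symplectic}
is equivalent to $\sum_kW(k)=0$, and Theorem~\ref{thm:telescope} applies.
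\end{proof}

\section{Examples}
We recover two of the exchange matrices in~\cite{Miz} from \eqref{eq:bezout}.

\begin{example}[Somos-4 recurrence]
Let $r=1$, $D=1$, $A_+=1-2z^2+z^4$ and $A_-=1-z-z^3+z^4$. The T-system is
$T(u)T(u+4)=T(u+1)T(u+3)+T(u+2)^2$. Dividing $A_+(z)A_-(w)-A_-(z)A_+(w)$ by
$1-zw$ and reading off the coefficients of $z^pw^q$ gives
\[
B=\begin{bmatrix}0&-1&2&-1\\1&0&-3&2\\-2&3&0&-1\\1&-2&1&0\end{bmatrix},
\]
the matrix of the Somos-4 quiver of Fordy and Marsh~\cite{FM}.
\end{example}

\begin{example}[Commuting Cartan matrices]
Let $N$ and $N'$ be nonnegative integer matrices with disjoint supports,
such that $ND$ and $N'D$ are symmetric. Put $A_+=(1+z^2)\mathrm{Id}-zN$ and
$A_-=(1+z^2)\mathrm{Id}-zN'$. The numerator in \eqref{eq:bezout} is
\[
(z-w)(1-zw)(N'-N)D+zw(NN'-N'N)D.
\]
So we have a T-datum exactly when $N$ and $N'$ commute. In that case
$B_{(a,1)(b,0)}=-B_{(a,0)(b,1)}=N'_{ab}-N_{ab}$, and the other entries of
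$B$ vanish.
\end{example}

\end{document}
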